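\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\DeclareMathOperator{\CS}{CS}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hab}{\widehat{\Lambda}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{On the Rigidity of the Quantum Invariant for the Integral Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SU(2) Witten--Reshetikhin--Turaev invariant of a Brieskorn sphere grows like the square root of the level, and its perturbative expansion diverges. We show that arithmetic forces growth and divergence on every integral homology sphere, unless the invariant is given at all roots of unity by one Laurent polynomial. Outside this case, the square root growth occurs up to a logarithm on average over Galois conjugates, the Ohtsuki series has zero radius of convergence, and it satisfies no algebraic differential equation. The growth exponent is sharp, and the growth theorem extends to every simple Lie algebra. We also show that the polynomial case occurs for at most finitely many $1/n$-surgeries on any knot with non-trivial Alexander polynomial.
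\end{abstract}

\maketitle

\section{Introduction}

Witten~\cite{Wi} attached to a closed oriented 3-manifold $M$ and a level $k$ the path integral
\[
Z_k(M)=\int \exp\bigl(2\pi\ii\,k\,\CS(A)\bigr)\,\mathcal{D}A
\]
over SU(2) connections. Its rigorous model is the Witten--Reshetikhin--Turaev (WRT) invariant $\tau_N(M)$, with $N=k+2$ and $\tau_N(S^3)=1$~\cite{RT}. For $q=\ee^{2\pi\ii/N}$ the two normalizations are related by $2N|Z_k|^2=|(q-1)\tau_N|^2$.

Let $M$ be an integral homology sphere. The stationary phase method predicts that each non-degenerate irreducible flat connection contributes to $(q-1)\tau_N$ an oscillating term of size $\sqrt N$. The trivial connection should contribute $q-1$ times the Ohtsuki series~\cite{Oh}
\begin{equation}\label{ohtsuki}
\tau_\infty(M)=\sum_{n\ge0}\lambda_n(M)\,(q-1)^n .
\end{equation}
Following the work of Lawrence and Zagier~\cite{LZ} on the Poincar\'e sphere, Hikami~\cite{Hi} established this picture for the Brieskorn spheres $\Sigma(p_1,p_2,p_3)$. For $\sum 1/p_j<1$ and $P=p_1p_2p_3$ he proved
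\begin{equation}\label{hikami}
q^{\frac{\phi}{4}-\frac12}(q-1)\,\tau_N\simeq
\sqrt{\frac{N}{\ii}}\sum_\alpha \mathbf{S}_\alpha\,\ee^{2\pi\ii N\CS(\alpha)}
+\frac12\sum_{k\ge0}\frac{L(-2k,\chi)}{k!}\Bigl(\frac{\pi\ii}{2PN}\Bigr)^k .
\end{equation}
Here $\phi$ is rational, $\alpha$ runs over the irreducible flat connections, $\mathbf S_\alpha$ is an entry of a modular $S$-matrix, and $\chi$ is an odd function modulo $2P$. Two features of~\eqref{hikami} make sense for any homology sphere: the values are as large as $\sqrt N$, and the tail diverges.

Expansions of this kind have since been proved for all Seifert homology spheres~\cite{AHL}, for negative definite plumbings~\cite{Mu}, and for surgeries on the figure-eight knot~\cite{CM}. Exponential growth at $q=\ee^{4\pi\ii/N}$, conjectured for hyperbolic manifolds in~\cite{CY}, is known for certain Dehn fillings~\cite{WY,Sh}. The Borel transform of the Ohtsuki series was described for some Seifert manifolds in~\cite{CG}. These results use explicit formulas for the family at hand. For an arbitrary homology sphere we have Habiro's integrality theorem~\cite{Ha2}, and the upper bound $|\lambda_n|\le C^{n+1}n!$ of Garoufalidis and L\^e~\cite{GL2}. We know of no earlier lower bound of comparable generality, either for the values or for the coefficients.

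Our purpose is to prove such lower bounds. Habiro's invariant $J_M$ is defined at all roots of unity, and it equals $\tau_N(M)$ at $\ee^{2\pi\ii/N}$. For a prime $p$ we put
\begin{equation}\label{EM}
E_p(M)=\frac1p\sum_{\zeta^p=1}\bigl|(\zeta-1)\,J_M(\zeta)\bigr|^2 .
\end{equation}
Our main result, Theorem~\ref{main}, says that \emph{either $J_M$ is a Laurent polynomial in $q$, or
\[
\limsup_{p\to\infty}\frac{\log p}{p}\,E_p(M)\ge\frac14,
\qquad
\limsup_{n\to\infty}\frac{\log|\lambda_n(M)|}{n\log n}\ge\frac1{50},
\]
and $\tau_\infty(M)$ satisfies no algebraic differential equation.}
Thus there is nothing between bounded values and, up to a logarithm, Witten's $\sqrt N$. Likewise a convergent Ohtsuki series must be a Laurent polynomial, so any unbounded term in the large level asymptotics forces perturbation theory to diverge. For Brieskorn spheres $E_p=O(p)$, so the first bound is sharp up to the logarithm.

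We do not prove that the polynomial case occurs only for $S^3$. That would imply that the WRT invariants detect $S^3$ among homology spheres. We do exclude it for almost all $1/n$-surgeries on every knot with non-trivial Alexander polynomial (Theorem~\ref{surgery}).

The proofs of the lower bounds are arithmetic and do not use flat connections. The growth theorem uses the divisibility of Hankel determinants, a method which goes back to Borel and Dwork~\cite{Dw}. For sequences satisfying congruences modulo all primes, see~\cite{PZ,DR}. The divergence theorem adapts the extrapolation method of Gelfond and Schneider, in the spirit of the algebraicity criteria in~\cite{An}. It rests on the $p$-adic proximity of roots of unity, which is also the basis of~\cite{Ha1}.

In section~\ref{sec:habiro} we recall Habiro's invariant, and in section~\ref{sec:tame} we bound its Taylor coefficients at all roots of unity. Section~\ref{sec:hankel} proves the growth theorem. Section~\ref{sec:div} proves divergence and differential transcendence. The main theorem is deduced in section~\ref{sec:main}. Section~\ref{sec:surgery} treats surgeries on knots and gives examples, and we end with some open points.

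\section{The Witten--Reshetikhin--Turaev Invariant and the Habiro Ring}\label{sec:habiro}

We write $\Lambda=\Z[q^{\pm1}]$ and $(q)_k=\prod_{i=1}^k(1-q^i)$. The Habiro ring is $\Hab=\varprojlim\Lambda/((q)_k)$. At a root of unity $\zeta$ of order $d$, the polynomial $(q)_k$ vanishes to order $\lfloor k/d\rfloor$. Hence every $f\in\Hab$ has a Taylor expansion
\[
f\bigl(\zeta(1+t)\bigr)=\sum_{j\ge0}f_{\zeta,j}\,t^j,\qquad f_{\zeta,j}\in\Z[\zeta],\qquad f(\zeta)=f_{\zeta,0}.
\]
Any finite set of these coefficients can be computed from a Laurent polynomial congruent to $f$ modulo $(q)_k$ with $k$ large. In particular, conjugate roots have conjugate coefficients. We use three theorems of Habiro.
\begin{itemize}
\item[(H1)] For each $\zeta$, an element of $\Hab$ is determined by its expansion at $\zeta$. In particular $\Hab$ is a domain~\cite{Ha1}.
\item[(H2)] An element of $\Hab$ which vanishes at all roots of unity is zero~\cite{Ha1}.
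\item[(H3)] Every integral homology sphere $M$ has an invariant $J_M\in\Hab$, whose values are the SU(2) WRT invariants and whose expansion at $1$ is~\eqref{ohtsuki}~\cite{Ha2}.
\end{itemize}

We recall from~\cite{Ha2} the formula for $J_M$. Let $v=q^{1/2}$, $\{i\}=v^i-v^{-i}$ and $\{k\}!=\{1\}\cdots\{k\}$, so that $\{k\}!=(-1)^kq^{-k(k+1)/4}(q)_k$. Let $V_i$ be the irreducible representation of dimension $i+1$, and set
\begin{equation}\label{Pk}
P_k=\sum_{i=0}^k(-1)^{k-i}\,\frac{\{2i+2\}\,\{2k+1\}!}{\{k-i\}!\,\{k+i+2\}!}\;V_i .
\end{equation}
The manifold $M$ is obtained by surgery, with coefficients $\epsilon_a=\pm1$, on an $\ell$-component link $L$ whose linking numbers vanish. Let $J_L$ be the colored Jones polynomial of $L$ with zero framing. Then
\begin{equation}\label{JM}
J_M=\sum_{k_1,\dots,k_\ell\ge0}J_L(P_{k_1},\dots,P_{k_\ell})
\prod_{a=1}^\ell\frac{(-\epsilon_a)^{k_a}\,v^{-\epsilon_ak_a(k_a+3)/2}}{\{k_a\}!},
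\end{equation}
and each summand lies in $(q)_k\Lambda$ for $k=\max k_a$.

For a knot $K\subset S^3$ the quotient $C_k=J_K(P_k)\{1\}/\{2k+1\}!$ lies in $\Lambda$. The $N$-colored Jones polynomial, normalized to be $1$ on the unknot, is
\begin{equation}\label{cyclo}
J'_N(q)=\sum_{k\ge0}C_k(q)\prod_{i=1}^k\bigl(q^N+q^{-N}-q^i-q^{-i}\bigr).
\end{equation}
Replacing $q^N$ by $1$ gives an element $\kappa_K\in\Hab$ whose values are the Kashaev invariants~\cite{HuL,Ha2}.

Let $C$ be a positive integer. We call a Laurent polynomial a \emph{factorial sum of size $(C,k)$} if it is a sum of at most $(k+2)^C$ terms
\begin{equation}\label{term}
\pm\,q^x\prod_{l=1}^C(q)_{i_l}^{\pm1},\qquad x\in\tfrac14\Z,\quad |x|\le C(k+1)^2,\quad 0\le i_l\le C(k+1).
\end{equation}
We say that $f\in\Hab$ is \emph{hypergeometric} if, for some $C$, we have $f=\sum_{k\ge0}F_k$ with $F_k\in(q)_k\Lambda$ a factorial sum of size $(C,k)$.

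\begin{prop}\label{hyper}
The elements $J_M$ and $\kappa_K$ are hypergeometric. Moreover $C_k$ is a factorial sum of size $(C,k)$, with $C$ depending only on $K$.
\end{prop}

\begin{proof}
In the usual weight bases, the non-zero entries of the $R$-matrix and of its inverse on $V_m\otimes V_n$ have the form
\[
\pm\,q^x\,\frac{\{i\}!\,\{m-i+l\}!}{\{l\}!\,\{i-l\}!\,\{m-i\}!},\qquad 0\le l\le i\le m,
\]
with $x=O((m+n+1)^2)$; see~\cite{KM}. Present the link as a closed braid, and color it by modules $V_i$ with $i\le k$. Its colored Jones polynomial is a sum of $(k+2)^{O(1)}$ terms. Each term is a product of one such entry per crossing and a monomial of degree $O((k+1)^2)$. The coefficients in~\eqref{Pk} are also of the form~\eqref{term}, since $\{2i+2\}=\{2i+2\}!/\{2i+1\}!$. This proves the claim on $C_k$.

For $J_M$, let $F_k$ be the sum of the terms of~\eqref{JM} with $\max k_a=k$. For $\kappa_K$, take $F_k=(-1)^kq^{-k(k+1)/2}(q)_k^2\,C_k$.
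\end{proof}

\section{Expansions at Roots of Unity}\label{sec:tame}

We need bounds for $f_{\zeta,j}$ which are uniform in $\zeta$. We first estimate the quantum factorial on a small circle around $\zeta$.

\begin{prop}\label{factorial}
Let $\zeta$ have order $d$, let $J\ge1$ be an integer, and let $0<c\le1/2$. If $q=\zeta(1+t)$ with $|t|=c/(d^2J)$, then for $0\le m\le dJ$ we have
\[
\bigl|\,\log|(q)_m|\,\bigr|\le d+J\Bigl(3+\log\frac1c\Bigr)+2cJ\log d .
\]
\end{prop}

\begin{proof}
For $1\le i\le dJ$ put $u_i=(1+t)^i-1$. Since $|it|\le c/d\le1/2$, we have
\[
\tfrac12\,i|t|\le|u_i|\le2i|t|\le 2c/d .
\]

Suppose that $d\nmid i$. Then $|1-\zeta^i|\ge4/d$ and $1-q^i=1-\zeta^i-\zeta^iu_i$, so
\[
\bigl|\,\log|1-q^i|-\log|1-\zeta^i|\,\bigr|\le\frac{4c}{d\,|1-\zeta^i|}.
\]
We have $\sum_{i=1}^{d-1}|1-\zeta^i|^{-1}\le\frac d2(1+\log d)$, and at most $J$ periods occur. The total error in replacing $q$ by $\zeta$ in these factors is therefore at most $2cJ(1+\log d)$.

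Put $a=\lfloor m/d\rfloor\le J$. The product of $|1-\zeta^i|$ over $1\le i<d$ is $d$, and its partial products lie between $2^{-d}$ and $2^d$. So the product of $|1-\zeta^i|$ over $i\le m$ with $d\nmid i$ equals $d^a$, up to a factor between $2^{-d}$ and $2^d$.

The factors with $d\mid i$ contribute $a!\,(d|t|)^a$, up to a factor between $2^{-J}$ and $2^J$. Finally
\[
d^a\,a!\,(d|t|)^a=a!\,(c/J)^a
\]
lies between $(c/\ee)^J$ and $1$. Adding these estimates gives the result.
\end{proof}

We call $f\in\Hab$ \emph{tame} if there is $C_1\ge1$ such that
\begin{equation}\label{tame}
|f_{\zeta,j}|\le C_1^{\,d+j}\,d^{\,3j}\,j!
\end{equation}
for every root of unity $\zeta$, of order $d$, and every $j\ge0$. The tame elements form a ring which contains $\Lambda$.

\begin{prop}\label{hypertame}
Every hypergeometric element of $\Hab$ is tame.
\end{prop}

\begin{proof}
Only the terms $F_k$ with $k+1\le d(j+1)$ contribute to $f_{\zeta,j}$. We estimate them on the circle of Prop.~\ref{factorial}, with $J=C(j+1)$ and $c=1/(2C^2)$.

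In each term~\eqref{term}, the product of the $C$ factorials is at most $\ee^{O(d+j)}d^{\,j+1}$ in absolute value. The monomial is at most $\exp(2|xt|)\le\ee^{\,j+1}$. There are at most $(d(j+1)+1)^{C+1}=\ee^{O(d+j)}$ terms in all. Cauchy's inequality, applied to the Laurent polynomials $F_k$, gives
\[
|f_{\zeta,j}|\le\ee^{O(d+j)}\,d^{\,j+1}\bigl(2C^3d^2(j+1)\bigr)^j .
\]
Since $(j+1)^j\le\ee^{\,j+1}j!$, this implies~\eqref{tame}.
\end{proof}

The case $d=1$ is the Gevrey bound of~\cite{GL2}.

\section{Hankel Determinants and the Growth of the Invariant}\label{sec:hankel}

For $f\in\Hab$ and a prime $p$ we define
\[
\mu_n=\Bigl(q\frac{\mathrm d}{\mathrm dq}\Bigr)^nf\,\Big|_{q=1}\in\Z,\qquad
H_n=\det(\mu_{i+j})_{0\le i,j<n},\qquad
E_p(f)=\frac1p\sum_{\zeta^p=1}|f(\zeta)|^2 .
\]
Thus $f(\ee^\hbar)=\sum\mu_n\hbar^n/n!$, and $E_p(M)=E_p((q-1)J_M)$.

\begin{prop}\label{rank}
The infinite Hankel matrix $(\mu_{i+j})$ has rank at most $E_p(f)$ modulo $p$. Moreover $\mu_{n+p}\equiv\mu_{n+1}\pmod p$ for all $n\ge0$.
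\end{prop}

\begin{proof}
Choose $\sum_bQ_bq^b\in\Lambda$ congruent to $f$ modulo $(q)_k$, where $k>\max(n,p)$. For $0\le a<p$ put $c(a)=\sum_{b\equiv a\bmod p}Q_b$. Then $f(\zeta)=\sum_ac(a)\zeta^a$ whenever $\zeta^p=1$. Hence the integers $c(a)$ do not depend on $k$, and $\sum_ac(a)^2=E_p(f)$. In particular at most $E_p(f)$ of them are non-zero. Both claims now follow from
\[
\mu_n=\sum_bQ_b\,b^n\equiv\sum_{a=0}^{p-1}c(a)\,a^n\pmod p ,
\]
where $0^0=1$.
\end{proof}

\begin{prop}\label{kronecker}
If $H_n=0$ for all large $n$, then $f\in\Lambda$.
\end{prop}

\begin{proof}
We use Kronecker's theorem on Hankel determinants. If all $H_n$ vanish, then all $\mu_n$ vanish and $f=0$. Otherwise let $r$ be the last index with $H_r\ne0$. There is then a monic polynomial $\Psi=\sum\psi_iX^i\in\Q[X]$ of degree $r$ such that $\sum_i\psi_i\mu_{n+i}=0$ for all $n\ge0$.

Let $p\nmid H_r$. By Cramer's rule $\Psi$ can be reduced modulo $p$. The sequence $\mu_n\bmod p$ satisfies no recurrence of order less than $r$, so this reduction generates the ideal of all its recurrences. By Prop.~\ref{rank} it divides $X^p-X$. Thus $\Psi$ splits into distinct linear factors modulo almost every prime. By the density theorem of Frobenius, it does so over $\Q$.

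It follows that $\mu_n=\sum_i\beta_i\alpha_i^n$, with distinct $\alpha_i\in\Q$ and non-zero $\beta_i\in\Q$. The rational function $\sum\mu_nx^n$ has integer Taylor coefficients, so Fatou's lemma gives $\alpha_i\in\Z$. Therefore $f$ has the same expansion at $1$ as $\sum\beta_iq^{\alpha_i}\in\Q[q^{\pm1}]$. This expansion has integer coefficients, so the Laurent polynomial lies in $\Lambda$. It equals $f$ by (H1).
\end{proof}

\begin{theorem}\label{growth}
Let $f\in\Hab\setminus\Lambda$, and suppose that $\log|\mu_n|\le\sigma n\log n+O(n)$ for some $\sigma>0$. Then
\[
\limsup_{p\to\infty}\frac{\log p}{p}\,E_p(f)\ge\frac1{2\sigma}.
\]
Moreover, for every $\varepsilon>0$, the set of primes with $E_p(f)\ge p/(\log p)^{1+\varepsilon}$ has upper density one among the primes. If $f$ is tame, we may take $\sigma=2$.
\end{theorem}

\begin{proof}
For a permutation $\pi$ of $\{0,\dots,n-1\}$ we have $\sum_i(i+\pi(i))=n(n-1)$. Expanding the determinant gives $\log|H_n|\le\sigma n^2\log n+O(n^2)$. By Prop.~\ref{rank}, the exponent of $p$ in $H_n$ is at least $n-E_p(f)$. By Prop.~\ref{kronecker}, $H_n\neq0$ for infinitely many $n$. For these $n$ we obtain
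\begin{equation}\label{sieve}
\sum_p\max\bigl(n-E_p(f),0\bigr)\log p\le\sigma n^2\log n+O(n^2).
\end{equation}

Suppose that $E_p(f)\le\kappa p/\log p$ for all large $p$, with $\kappa>0$. Restrict~\eqref{sieve} to $p\le X=(n\log n)/\kappa$. By the prime number theorem, its left hand side is at least
\[
n\sum_{p\le X}\log p-\kappa\sum_{p\le X}p-O(1)=\bigl(1+o(1)\bigr)\frac{n^2\log n}{2\kappa}.
\]
Hence $\kappa\ge1/(2\sigma)$.

For the second claim take $X=\frac14n(\log n)^{1+\varepsilon}$. When $n$ is large, every prime $p\le X$ with $E_p(f)<p/(\log p)^{1+\varepsilon}$ has $E_p(f)\le n/2$. By~\eqref{sieve}, the sum of $\log p$ over these primes is $O(n\log n)=o(X)$. Their number is thus $o(X/\log X)$.

Finally, $\mu_n=\sum_js_{n,j}f_{1,j}$, where $s_{n,j}$ counts the surjections from $n$ points onto $j$ points. Since $\sum_js_{n,j}\le n^n$, a tame element satisfies $|\mu_n|\le n^nC_1^{n+1}n!$.
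\end{proof}

\begin{coro}\label{algebraic}
Let $f$ be tame. If $A(q,f)=0$ for a non-zero $A\in\Z[X,Y]$, then $f\in\Lambda$.
\end{coro}

\begin{proof}
Let $a(X)$ be the leading coefficient of $A$ in $Y$. The tame element $b=a(q)f$ satisfies a monic equation over $\Z[q]$. Its values at roots of unity are therefore bounded, and Theorem~\ref{growth} gives $b\in\Lambda$. After cancelling common factors, we may assume that $af=b$ with $a$ and $b$ coprime in $\Lambda$.

Suppose that $a$ has a non-zero complex root. For a large prime $\ell$, it then has a root $\alpha\in\overline{\mathbb F}_\ell^{\times}$ with $b(\alpha)\ne0$. There are a root of unity $\zeta$ and a homomorphism $\Z[\zeta]\to\overline{\mathbb F}_\ell$ sending $\zeta$ to $\alpha$. Applying it to $a(\zeta)f(\zeta)=b(\zeta)$ gives a contradiction. Hence $a$ is an integer times a power of $q$. Since the expansion of $f$ at $1$ has integer coefficients, $b/a\in\Lambda$.
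\end{proof}

\section{Divergence of the Ohtsuki Series}\label{sec:div}

We write $\Phi_r$ for the $r$-th cyclotomic polynomial and $\varphi(r)$ for its degree. For a prime $p\nmid r$, the resultant of $\Phi_r$ and $\Phi_{rp}$ is $\pm p^{\varphi(r)}$. In other words
\begin{equation}\label{resultant}
\prod_\zeta|\Phi_r(\zeta)|=\prod_\omega|\Phi_{rp}(\omega)|=p^{\varphi(r)},
\end{equation}
where $\zeta$ and $\omega$ run over the roots of unity of order $rp$ and $r$ respectively. We use~\eqref{resultant} twice. A zero of high order at $\omega$ will force zeros at the roots $\zeta$. These zeros will in turn force the leading coefficient at $\omega$ to be large.

\begin{theorem}\label{divergence}
Let $f$ be tame and let $r\ge1$. Suppose that there is $B\ge1$ with
\begin{equation}\label{slow}
|f_{\omega,j}|\le B^{\,j+1}\,(j!)^{1/50}
\end{equation}
for all roots of unity $\omega$ of order $r$ and all $j\ge0$. Then $f\in\Lambda$.
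\end{theorem}

\begin{proof}
Implied constants depend only on $f$, $r$ and $B$. Let $n$ be a large integer and put $D=\lceil n^{1/3}\rceil$.

\medskip\noindent\emph{Step 1. An auxiliary element.}
There are at most $2^{i+b}$ ways to write $i$ as an ordered sum of $b$ non-negative integers, and $j_1!\cdots j_b!\le i!$ for each of them. So~\eqref{slow} and~\eqref{tame} give
\begin{align}
|(f^b)_{\omega,i}|&\le(2B)^{i+b}\,(i!)^{1/50},\label{pow1}\\
|(f^b)_{\zeta,i}|&\le(2C_1^d)^b\,(2C_1d^3)^i\,i!\qquad(\zeta\text{ of order }d).\label{pow2}
\end{align}
We look for integers $A_{ab}$, not all zero, such that
\[
G=\sum_{0\le a<n}\ \sum_{0\le b<D}A_{ab}\,q^af^b\in\Hab
\]
satisfies $G_{\omega,j}=0$ for $j<n$. In a fixed basis of $\Z[\omega]$, these are $\varphi(r)n$ linear equations in $nD$ unknowns. By~\eqref{pow1} their coefficients are integers of size $\ee^{O(n\log n)}$. Siegel's lemma gives a solution whose height $h=\max|A_{ab}|$ satisfies
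\begin{equation}\label{height}
\log h=O(n^{2/3}\log n).
\end{equation}
By Corollary~\ref{algebraic}, it suffices to show that $G=0$ when $n$ is large.

Suppose that $G\ne0$. By (H1) it has a finite order of vanishing $\nu\ge n$ at $\omega$. This order is the same at all roots of order $r$. By~\eqref{pow1} and~\eqref{height},
\begin{equation}\label{upper}
\log|G_{\omega,\nu}|\le\log\bigl(h\,nD\,2^n(2B)^{\nu+D}(\nu!)^{1/50}\bigr)
\le\tfrac1{50}\,\nu\log\nu+O(\nu).
\end{equation}
Choose $Q\in\Lambda$ congruent to $G$ modulo $(q)_k$, with $k=r\nu(\nu+1)$. Then $Q_{\zeta,j}=G_{\zeta,j}$ whenever $j\le\nu$ and $\zeta$ has order at most $r\nu$. In particular $\Phi_r^\nu$ divides $Q$ in $\Lambda$.

\medskip\noindent\emph{Step 2. Zeros at the roots of order $rp$.}
For a prime $p$ with $r<p\le\nu^{3/10}$ we put
\[
m_p=\Bigl\lfloor\frac{\nu\log p}{2p\log\nu}\Bigr\rfloor\le\frac\nu p .
\]
We claim that $G_{\zeta,j}=0$ for all $\zeta$ of order $rp$ and all $j<m_p$.

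Suppose that one such coefficient is non-zero. Since $\Phi_r^\nu$ divides $Q$, it is a multiple of $\Phi_r(\zeta)^{\nu-j}$ in $\Z[\zeta]$. Take its norm and use~\eqref{resultant}. There are $\varphi(r)(p-1)$ conjugates, so one of them satisfies
\begin{equation}\label{liouville}
\log|G_{\zeta,j}|\ge\frac{\nu-j}{p-1}\log p\ge\frac{\nu\log p}{p}.
\end{equation}
On the other hand, the coefficient of $t^l$ in $(1+t)^a$ is at most $\nu^l$ for $a<n$, and $i!\le\nu^i$ for $i\le j$. So~\eqref{pow2} with $d=rp$ gives
\[
|G_{\zeta,j}|\le h\,nD\,(j+1)\,(2C_1^{rp})^D\,(2C_1r^3p^3\nu)^j .
\]
Since $n\le\nu$ and $Dp=O(\nu^{19/30})$, we obtain
\[
\log|G_{\zeta,j}|\le j\log(p^3\nu)+O(j)+O(\nu^{2/3}\log\nu).
\]
Now $\log(p^3\nu)\le\frac{19}{10}\log\nu$ and $\nu/p\ge\nu^{7/10}$. Hence the right hand side is at most
\[
\Bigl(\frac{19}{20}+O\Bigl(\frac1{\log\nu}\Bigr)\Bigr)\frac{\nu\log p}{p},
\]
uniformly in $p$ and $j$. This contradicts~\eqref{liouville} for large $n$, and the claim follows.

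\medskip\noindent\emph{Step 3. The leading coefficient.}
By Step 2 we have $Q=\Phi_r^\nu\,Q_1\prod_p\Phi_{rp}^{m_p}$ with $Q_1\in\Lambda$. Therefore $G_{\omega,\nu}$ is a non-zero multiple of $\prod_p\Phi_{rp}(\omega)^{m_p}$ in $\Z[\omega]$. By~\eqref{resultant}, one of its conjugates satisfies
\[
\log|G_{\omega,\nu}|\ge\sum_pm_p\log p
=\frac{\nu}{2\log\nu}\sum_{r<p\le\nu^{3/10}}\frac{(\log p)^2}{p}+O(\nu^{3/10}).
\]
Mertens' estimate and partial summation give $\sum_{p\le x}(\log p)^2/p=\frac12(\log x)^2+O(\log x)$. Thus
\[
\log|G_{\omega,\nu}|\ge\tfrac{9}{400}\,\nu\log\nu+O(\nu).
\]
Since $9/400>1/50$, this contradicts~\eqref{upper} for large $n$. Hence $G=0$.
\end{proof}

Theorem~\ref{divergence} applies at roots of unity of every order, and this excludes differential equations.

\begin{theorem}\label{ade}
Let $f$ be tame. Suppose that its expansion at $1$ satisfies $A(q,f,f',\dots,f^{(s)})=0$ for a non-zero polynomial $A$ with complex coefficients. Then $f\in\Lambda$.
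\end{theorem}

\begin{proof}
Since $(q)_k^2$ divides $(q)_{2k}$, the derivation $\mathrm d/\mathrm dq$ extends to $\Hab$, and it commutes with Taylor expansion. The expansion of $f$ at $1$ has rational coefficients, so we may take $A\in\Z[q,y_0,\dots,y_s]$. By (H1) the equation holds in $\Hab$.

Choose $A$ with $s$ minimal, and then with minimal degree in $y_s$. By minimality,
\[
S=\frac{\partial A}{\partial y_s}(q,f,\dots,f^{(s)})
\]
is a non-zero element of $\Hab$. By (H2) there is a root of unity $\omega$ with $S(\omega)\ne0$. The same holds at every conjugate of $\omega$.

Differentiating the equation, we get $S\,f^{(s+1)}=R(q,f,\dots,f^{(s)})$ for a polynomial $R$. At each conjugate of $\omega$ this is a non-singular analytic initial value problem. Its formal solution is unique, and converges by Cauchy's theorem. Hence~\eqref{slow} holds with $r$ the order of $\omega$, and $f\in\Lambda$.
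\end{proof}

\section{Rigidity of the Witten--Reshetikhin--Turaev Invariant}\label{sec:main}

\begin{theorem}\label{main}
Let $M$ be an integral homology sphere. Then either $J_M\in\Z[q^{\pm1}]$, or all of the following hold.
\begin{enumerate}
\item[(a)] We have $\limsup_pE_p(M)(\log p)/p\ge1/4$. For every $\varepsilon>0$, the inequality $E_p(M)\ge p/(\log p)^{1+\varepsilon}$ holds on a set of primes of upper density one.
\item[(b)] We have $\limsup_n\log|\lambda_n(M)|/(n\log n)\ge1/50$. In particular, the Ohtsuki series has zero radius of convergence.
\item[(c)] The Ohtsuki series satisfies no algebraic differential equation over $\C(q)$.
\end{enumerate}
Each of \textup{(a)}, \textup{(b)} and \textup{(c)} fails for a Laurent polynomial, so they are equivalent. The same statement holds with the Kashaev invariant $\kappa_K$ of a knot in place of $J_M$.
\end{theorem}

\begin{proof}
The element $J_M$ is tame by Props.~\ref{hyper} and~\ref{hypertame}. Assume that $J_M\notin\Lambda$. Then $(q-1)J_M\notin\Lambda$. Indeed, it would otherwise be a Laurent polynomial vanishing at $1$, and we could cancel $q-1$ in the domain $\Hab$.

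Part (a) is Theorem~\ref{growth} for $(q-1)J_M$. Part (b) is Theorem~\ref{divergence} with $r=1$, and part (c) is Theorem~\ref{ade}. The proof for $\kappa_K$ is identical.
\end{proof}

Since differences of tame elements are tame, the same proof compares two manifolds.

\begin{coro}
Let $M$ and $M'$ be integral homology spheres. Suppose that $\tau_\infty(M)-\tau_\infty(M')$ converges near $q=1$, or that $J_M-J_{M'}$ is bounded on the roots of unity of prime order. Then $J_M-J_{M'}$ is a Laurent polynomial.
\end{coro}

Thus the divergent part of the Ohtsuki series determines the WRT invariants at all roots of unity, up to one Laurent polynomial.

Theorem~\ref{growth} needs only a bound at $q=1$, which is available in every rank. For each simple Lie algebra $\mathfrak g$, Habiro and L\^e~\cite{HL} constructed $J_M^{\mathfrak g}\in\Hab$, which gives the WRT invariants for $\mathfrak g$ at roots of unity of large prime order. Its expansion at $1$ is the perturbative invariant, which is the image of the LMO invariant under the weight system of $\mathfrak g$~\cite{KLO}. This series is Gevrey~\cite{GL2}, so the hypothesis of Theorem~\ref{growth} holds for some $\sigma$.

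\begin{coro}
Let $\mathfrak g$ be a simple Lie algebra, and suppose that $J_M^{\mathfrak g}$ is not a Laurent polynomial. Then for every $\varepsilon>0$ we have $E_p((q-1)J_M^{\mathfrak g})\ge p/(\log p)^{1+\varepsilon}$ on a set of primes of upper density one.
\end{coro}

\section{Surgeries on Knots and the Alexander Polynomial}\label{sec:surgery}

Hikami observed that the generating function of the tail in~\eqref{hikami} behaves like the inverse of an Alexander polynomial. That zeros of the Alexander polynomial should produce Borel singularities is also familiar from~\cite{Ro2,GMP}. We now prove this for large surgeries, in a form which excludes the polynomial case.

Let $K\subset S^3$ be a knot. Let $\Delta$ be its Alexander polynomial, normalized to be symmetric with $\Delta(1)=1$. Substituting $q^N=\ee^u$ and $q=\ee^\hbar$ in~\eqref{cyclo} gives a formal series
\[
\mathcal J(u,\hbar)=\sum_{j\ge0}Q_j(u)\,\hbar^j\in\Q[[u^2,\hbar]].
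\]
We use three known facts.
\begin{itemize}
\item We have $Q_j(u)=R_j(\ee^u)/\Delta(\ee^u)^{2j+1}$, with $R_j\in\Q[x^{\pm1}]$ and $R_0=1$~\cite{Ro1}.
\item There is a recurrence $\sum_ia_i(q^N,q)J'_{N+i}=0$ for $N\ge1$, with $a_i\in\Z[x,q]$ not all zero~\cite{GL1}.
\item Let $M_n$ be the result of $1/n$-surgery on $K$, where $n\neq0$. Put $s_n(u)=\sinh(u/2)\sinh(u/2n)$. Let $\mathcal E_n$ be the $\Q[[\hbar]]$-linear map $u^{2i}\mapsto\frac{(2i)!}{i!}(-n\hbar)^i$. Then~\cite{Ro2,BL}
\begin{equation}\label{gauss}
\mathcal E_n[s_n]\;J_{M_n}(\ee^\hbar)=\mathcal E_n[s_n\mathcal J].
\end{equation}
\end{itemize}

\begin{prop}\label{loop}
Let $U\subset\C$ be a compact set on which $\Delta(\ee^u)\ne0$. Then $|Q_j|\le C_U^{\,j+1}j!$ on $U$, for some constant $C_U$.
\end{prop}

\begin{proof}
We first work near $u=0$. By Prop.~\ref{hyper}, Prop.~\ref{factorial} with $d=1$, and the maximum principle, there are constants $C_2,c_2>0$ such that $|C_k(\ee^\hbar)|\le C_2^{k+1}$ for $|\hbar|\le c_2/(k+1)$.

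Let $\varepsilon$ be small, $|u|\le\varepsilon$ and $|\hbar|=\varepsilon/(k+1)$. For $i\le k$, each factor $2\cosh u-2\cosh i\hbar$ is at most $4\varepsilon^2$ in absolute value. So the $k$-th term of~\eqref{cyclo} is $O(2^{-k})$, and its coefficient of $\hbar^j$ is $O\bigl(2^{-k}((k+1)/\varepsilon)^j\bigr)$. Summing over $k$ proves the bound on the disc $|u|\le\varepsilon$.

Next we show that $R_j$ has degree $O(j+1)$. Put $x=\ee^u$ and $\theta=x\,\mathrm d/\mathrm dx$, and expand
\[
\sum_ia_i(x,\ee^\hbar)\,\ee^{i\hbar\theta}=\sum_{m\ge m_0}\hbar^m\mathcal D_m,\qquad \mathcal D_{m_0}\ne0 .
\]
Each $\mathcal D_m$ is a polynomial in $x$ and $\theta$, of degree in $x$ at most a fixed number $\delta$. Applying this operator to $\mathcal J$ gives a series which vanishes at $u=N\hbar$ for all $N\ge1$, and which is therefore zero. Thus
\[
\mathcal D_{m_0}Q_j=-\sum_{i<j}\mathcal D_{m_0+j-i}\,Q_i .
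\]
Let $N_j$ be the order of growth of the rational function $Q_j$ at $x=\infty$. The right hand side has order at most $\delta+\max_{i<j}N_i$. The left hand side has order at least $N_j$, unless $N_j$ is a root of the polynomial in $\theta$ which multiplies the top power of $x$ in $\mathcal D_{m_0}$. There are finitely many such roots, so $N_j\le O(j+1)$ by induction. Since $Q_j$ is even in $u$, the same bound holds at $x=0$.

We have shown that $R_j$ has degree $O(j+1)$ and is bounded by $\ee^{O(j+1)}j!$ on a fixed disc around $1$. By the maximum principle applied outside this disc, it satisfies a bound of the same form on every compact subset of $\C^\times$.
\end{proof}

The Borel transform of $\sum a_m\hbar^m$ is $\sum a_m\xi^m/m!$.

\begin{theorem}\label{surgery}
Suppose that $\Delta\ne1$. For all but finitely many $n$, the Borel transform of $J_{M_n}(\ee^\hbar)$ has a finite radius of convergence. In particular $J_{M_n}$ is not a Laurent polynomial, and \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{main} hold for $M_n$.
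\end{theorem}

\begin{proof}
Let $B_n(y)$ be the image of~\eqref{gauss} under the linear map $\hbar^m\mapsto\frac{m!}{(2m)!}(-y^2/n)^m$. The factor $\mathcal E_n[s_n]$ is a sum of two exponentials in $\hbar$. So if the Borel transform of $J_{M_n}(\ee^\hbar)$ is entire, then $B_n$ is entire.

For $j\ge1$, the composite of $\mathcal E_n$ with this map sends $\hbar^ju^{2i}$ to
\[
(-4n)^{-j}\,\frac{\Gamma(i+\frac12)}{\Gamma(i+j+\frac12)}\,y^{2i+2j}
=(-4n)^{-j}\,\frac{2y}{(j-1)!}\int_0^y(y^2-u^2)^{j-1}u^{2i}\,\mathrm du ,
\]
and it sends $u^{2i}$ to $y^{2i}$. Hence
\begin{equation}\label{borel}
B_n(y)=s_n(y)Q_0(y)+\sum_{j\ge1}(-4n)^{-j}\frac{2y}{(j-1)!}\int_0^y(y^2-u^2)^{j-1}s_n(u)\,Q_j(u)\,\mathrm du .
\end{equation}

Choose a zero $u_0$ of $\Delta(\ee^u)$. Fix a path which starts at $0$, avoids all these zeros, and ends by going once around a small circle centered at $u_0$. By Prop.~\ref{loop}, the series~\eqref{borel} converges uniformly near this path when $|n|$ is large. It therefore gives the analytic continuation of $B_n$ along the path, and there
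\[
nB_n(y)=\frac{y\,\sinh(y/2)}{2\,\Delta(\ee^y)}+O(1/|n|).
\]
If $B_n$ were entire for infinitely many $n$, the limit would integrate to zero on the circle against every polynomial. It would then have no pole at $u_0$. But $\ee^{u_0}\ne1$, since $\Delta(1)=1$, so the numerator does not vanish at $u_0$. This is a contradiction.
\end{proof}

We give some examples.
\begin{itemize}
\item \emph{Brieskorn spheres with $\sum1/p_j<1$.}
By~\cite{Hi}, the numbers $L(-2k,\chi)/(2k)!$ are the Taylor coefficients of $4\prod_j\sinh(Pz/p_j)/\sinh(Pz)$. This function has a pole at $z=\pi\ii/P$. So the tail in~\eqref{hikami} diverges, and $J_M\notin\Lambda$.

Hikami's exact formula reads
\[
q^{\frac\phi4-\frac12}(q-1)\,\tau_p=\frac12\sum_{n=0}^{Pp}\chi(n)\Bigl(1-\frac n{Pp}\Bigr)q^{\frac{n^2}{4P}},\qquad q=\ee^{2\pi\ii/p}.
\]
On the support of $\chi$, the square $n^2$ is constant modulo $4P$. For a prime $p\nmid2P$, each residue of $n^2$ modulo $p$ occurs at most $2(P+1)$ times in the sum. Hence
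\[
|(\zeta-1)J_M(\zeta)|^2=\Bigl|\sum_{a\bmod p}c(a)\,\zeta^a\Bigr|^2
\]
at $\zeta=\ee^{2\pi\ii/p}$, with rational numbers $|c(a)|\le P+1$. By Galois conjugation the same identity holds at every root of order $p$. Parseval's identity gives $E_p(M)=O(p)$. So the power of $p$ in Theorem~\ref{main}(a) cannot be increased.

\item \emph{Hyperbolic homology spheres.}
Theorem~\ref{surgery} applies to all but finitely many $1/n$-surgeries on any hyperbolic knot with $\Delta\ne1$. In addition, a Laurent polynomial is bounded on the unit circle. So (a), (b) and (c) hold for every hyperbolic homology sphere which satisfies the volume conjecture of~\cite{CY}.

\item \emph{The Kontsevich--Zagier series.}
The element $\sum_k(q)_k$ is hypergeometric, and its expansion at $1$ diverges~\cite{Za}. By Theorem~\ref{ade}, this expansion, which is the generating function of the Fishburn numbers, satisfies no algebraic differential equation.
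\end{itemize}

\section{Discussions}

For Brieskorn spheres, the growth of the WRT invariant and the divergence of its tail both come from the modular transformation of an Eichler integral. We have seen that they persist without modularity. They follow from membership in the Habiro ring and upper bounds on Taylor coefficients, as soon as the invariant is not a Laurent polynomial.

Three points remain open.
\begin{itemize}
\item We have not shown that $J_M\in\Z[q^{\pm1}]$ forces $M=S^3$. By Theorem~\ref{main}, it would suffice to prove any one of (a), (b) or (c) for every other homology sphere.
\item Witten's formula suggests that the logarithm in (a) can be removed. It enters our proof through the size $\ee^{O(n^2\log n)}$ of the Hankel determinant.
\item We expect the exponent $1/50$ in (b) to be $1$, as it is for the Brieskorn spheres and for the manifolds of Theorem~\ref{surgery}. Our constant is not optimized. However, the exponential factor in~\eqref{tame} confines the extrapolation to primes below a fractional power of $\nu$, so this method does not reach $1$.
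\end{itemize}

\end{document}
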